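\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lau*}{Laurent's Theorem}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hpsi}{\widehat{\psi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\title{Sharp equidistribution of quantum walks in every dimension}
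\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the time-averaged distribution of every homogeneous finite-range quantum walk on $(\Z/N\Z)^d$, up to $O(1/N)$ in total variation: it is the time-averaged distribution of the walk on $\Z^d$, reduced modulo $N$. No spectral assumption is needed, and the rate is optimal in every dimension. It follows that the equivalence between spectrum and ergodicity, proved by Kumar and Sabri for $d=1$, extends to all $d$ once flat bands are replaced by flat directions. We also answer their three open questions on the condition ``No Repeating Graphs'', and give results at finite times. The main tool is Laurent's theorem on torsion points of subvarieties of tori.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time distribution of a homogeneous quantum walk on a large discrete torus. We compute this distribution, with an optimal error, for every walk of finite range. Necessary and sufficient conditions for equidistribution follow. We first recall what is known.

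Aharonov, Ambainis, Kempe and Vazirani \cite{AAKV} showed that a coined walk on an abelian Cayley graph equidistributes if its eigenvalues are simple. Multiple eigenvalues can destroy uniformity, as happens for the Hadamard walk on even cycles \cite{Bed}. McKenzie and Sabri \cite{MS} introduced a condition limiting the coincidences between Floquet eigenvalues, and deduced from it quantum ergodicity on periodic graphs. This condition was applied to continuous-time walks in \cite{BS} and related to the Bloch variety by Liu \cite{Liu}.

The closest work is that of Kumar and Sabri \cite{KS}, who call the condition \emph{No Repeating Graphs}. Their main theorem \cite[Thm.~1.9]{KS} concerns $d=1$. There, absolutely continuous spectrum is equivalent to weak equidistribution, and all limits in total variation are found in the absence of flat bands. For $d>1$ they prove that No Repeating Graphs suffices for weak equidistribution, and that absolutely continuous spectrum does not. They ask \cite[\S1.4]{KS} whether the condition gives equidistribution in total variation, whether it is equivalent to the absence of rational periods, and for which walks it characterizes ergodicity.

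For $d>1$ the level sets of a band are hypersurfaces, so coincidences between eigenvalues become an arithmetic question. Vanishing sums of roots of unity were used for this question, in the case of the Laplacian on a discrete torus, by Richter \cite{Ric} and by Xie, Zhao and Zhao \cite{XZZ}. We use Laurent's theorem \cite{Lau}. The use of torsion points to study abelian covers goes back to Sarnak and Adams \cite{SA}. To reach the optimal rate, we combine this with a Sobolev estimate for spectral projections which remains valid at band crossings.

\subsection{Model and definitions}
Write $e(t)=\exp(2\pi\ii t)$, $\T=\R/\Z$, $\Z_N=\Z/N\Z$ and $\T_N^d=\{\theta\in\T^d:N\theta=0\}$. A \emph{walk} is a unitary operator
\[
U=\sum_{k\in\Z^d}U(k)S_k\quad\text{on }\ell^2(\Z^d,\C^\nu),
\]
where the sum is finite, the $U(k)$ are $\nu\times\nu$ matrices and $(S_k\psi)(x)=\psi(x-k)$. An \emph{initial state} is a finitely supported unit vector $\psi$. Put
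\[
\hU(\theta)=\sum_kU(k)e(-k\cdot\theta),\qquad \hpsi(\theta)=\sum_x\psi(x)e(-x\cdot\theta),\qquad p(\theta,\lambda)=\det(\lambda-\hU(\theta)).
\]
Let $\sigma(\theta)$ be the spectrum of $\hU(\theta)$, and let $P_\lambda(\theta)$ be the orthogonal projection onto $\ker(\hU(\theta)-\lambda)$. Thus $P_\lambda(\theta)=0$ if $\lambda\notin\sigma(\theta)$.

Let $U_N$ be the same walk on $\Z_N^d$, where $\psi$ is identified with its periodization. For a spin $j\le\nu$ and $x\in\Z_N^d$, set
\[
\mu^N_{T,\psi,j}(x)=\frac1T\sum_{t=0}^{T-1}|[U_N^t\psi]_j(x)|^2,\qquad \mu^N_{\psi,j}=\lim_{T\to\infty}\mu^N_{T,\psi,j}.
\]
Dropping the index $j$ means summing over it. The norm $\|\cdot\|_1$ of $\ell^1(\Z_N^d)$ gives twice the total variation distance. We will need the coefficients
\begin{equation}\label{e:c}
c_{\psi,j}(\alpha)=\int_{\T^d}\sum_\lambda\overline{[P_\lambda(\theta)\hpsi(\theta)]_j}\,[P_\lambda(\theta+\alpha)\hpsi(\theta+\alpha)]_j\,\dd\theta .
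\end{equation}
Note that $\sum_jc_{\psi,j}(0)=1$. The following notions are those of \cite{KS}.

\begin{defa}
A sequence of functions $a=a^{(N)}$ on $\Z_N^d$ is a \emph{bounded observable} if $\sup_N\|a^{(N)}\|_\infty<\infty$. It is \emph{regular} if $a^{(N)}(x)=f(x/N)$ for a continuous $f\in H^s(\T^d)$, $s>d/2$, or if it is the restriction to $\{0,\dots,N-1\}^d$ of a function in $\ell^1(\Z^d)$. The walk satisfies \emph{full quantum ergodicity} (FQE) for a class of observables if
\[
\sum_xa^{(N)}(x)\big(\mu^N_{\psi,j}(x)-c_{\psi,j}(0)N^{-d}\big)\longrightarrow0
\]
for all $a$ in the class, all initial states and all $j$. It satisfies \emph{position quantum ergodicity} (PQE) if this holds after summing over $j$. It has \emph{No Repeating Graphs} if
\begin{equation}\label{e:nrg}
\max_{0\ne\alpha\in\T_N^d}N^{-d}\,\#\{\theta\in\T_N^d:\sigma(\theta)\cap\sigma(\theta+\alpha)\neq\emptyset\}\longrightarrow0.\tag{NRG}
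\end{equation}
\end{defa}

In \cite{KS}, the total mass of $\mu^N_{\psi,j}$ is used in place of $c_{\psi,j}(0)$. By Theorem~\ref{thm:main} the two differ by $O(1/N)$, so the definitions agree.

\begin{defa}
The set of \emph{periods} of $U$ is
\[
\Pi=\{\alpha\in\T^d:\sigma(\theta)\cap\sigma(\theta+\alpha)\ne\emptyset\text{ for all }\theta\}.
\]
A vector $m\in\Z^d\setminus\{0\}$ is a \emph{flat direction} if $\bigcap_{t\in\R}\sigma(\theta+tm)\neq\emptyset$ for all $\theta$.
\end{defa}

So $m$ is flat when all the one-dimensional walks with Floquet matrices $t\mapsto\hU(\theta+tm)$ have a flat band. For $d=1$, having no flat direction means having no flat band, that is, purely absolutely continuous spectrum.

\subsection{A simple example}
Take $U=S_{(2,0)}$ on $\Z^2$ and $\psi=\delta_0$. The spectrum is absolutely continuous, yet equidistribution fails in two ways. The walker never leaves the horizontal axis, which reflects the flat direction $(0,1)$. For even $N$ it also misses the odd sites of this axis, which reflects the rational period $(\frac12,0)$. Both defects can be seen by running the walk on $\Z^2$ and reducing its position modulo $N$. We show that this procedure gives the right answer for every walk.

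\subsection{Main results}
Define the \emph{folded distribution} on $\Z_N^d$ by
\[
\rho^N_{\psi,j}(x)=\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\ \sum_{y\in\Z^d,\ y\equiv x\ (N)}|[U^t\psi]_j(y)|^2 .
\]
Here probabilities are summed over the lifts of $x$, whereas $\mu^N_{\psi,j}$ sums amplitudes.

\begin{thm}\label{thm:main}
Let $U$ be any walk on $\Z^d$ and let $\psi$ be an initial state. Then
\begin{equation}\label{e:rho}
\rho^N_{\psi,j}(x)=\frac1{N^d}\sum_{\alpha\in\Pi\cap\T_N^d}c_{\psi,j}(\alpha)e(\alpha\cdot x),
\end{equation}
and there is $C=C(U,\psi)$ such that for all $N$ and $j$,
\begin{equation}\label{e:main}
\|\mu^N_{\psi,j}-\rho^N_{\psi,j}\|_1\le\frac CN .
\end{equation}
\end{thm}

Flat bands, flat directions and band crossings are all allowed. For comparison, the argument of \cite[Thm.~3.1]{KS} gives $O(N^{-1/2})$ when $d=1$ and \eqref{e:nrg} holds. The rate in \eqref{e:main} cannot be improved, even for walks without periods.

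\begin{prp}\label{prp:sharp}
For each $d$ there are a walk on $\Z^d$ with $\Pi=\{0\}$ and an initial state such that $\|\mu^N_\psi-\rho^N_\psi\|_1\ge\frac1{3N}$ for all $N\ge3$.
\end{prp}

The next theorem extends the equivalences of \cite[Thm.~1.9]{KS} to all dimensions.

\begin{thm}\label{thm:equiv}
For a walk on $\Z^d$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item There is no flat direction.
\item FQE holds for regular observables.
\item PQE holds for regular observables.
\item \eqref{e:nrg} holds along some sequence $N_n\to\infty$.
\item FQE holds for bounded observables along some sequence $N_n\to\infty$.
\end{enumerate}
In this case $\Pi$ is finite. If $M$ is the least common denominator of its rational points, then the density $N^d\rho^N_{\psi,j}$ is periodic modulo $\gcd(M,N)$ and depends on $N$ only through this number. Statements {\rm(4)} and {\rm(5)} hold along all $N$ coprime to $M$.
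\end{thm}

We can now answer the three questions recalled above. Let $I_j$ be the orthogonal projection of $\C^\nu$ onto its $j$th basis vector $\delta_j$.

\begin{thm}\label{thm:bounded}
Let $U$ be a walk on $\Z^d$.
\begin{enumerate}[\rm(1)]
\item \eqref{e:nrg} holds iff $\Pi$ has no nonzero rational point, iff for each nonzero rational $\alpha\in\T^d$ the set $\{\theta:\sigma(\theta)\cap\sigma(\theta+\alpha)\ne\emptyset\}$ is null.
\item \eqref{e:nrg} implies $\|\mu^N_{\psi,j}-c_{\psi,j}(0)N^{-d}\|_1\le C/N$, hence FQE for bounded observables.
\item PQE holds for bounded observables iff $P_\lambda(\theta)P_\lambda(\theta+\alpha)=0$ for each nonzero rational $\alpha\in\T^d$, almost every $\theta$ and all $\lambda$. FQE holds for bounded observables iff the same is true of $P_\lambda(\theta)I_jP_\lambda(\theta+\alpha)$ for all $j$. In both cases the error is $O(1/N)$.
\item If $p$ is irreducible, then FQE for bounded observables is equivalent to \eqref{e:nrg}.
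\end{enumerate}
\end{thm}

Part (1) is conjectured in \cite[\S6.1]{KS}. One implication was stated in the preprint version of \cite{Liu}, but the corrected statement, as reported in \cite{KS}, also excludes irrational periods. Part (2) applies for instance to the Fourier walk on $\Z^2$, by \cite[Cor.~5.2]{KS}. The necessity of the FQE condition in (3) is essentially \cite[Thm.~6.6]{KS}. That result is stated for regular observables, but its proof needs bounded ones, as the walk $S_2$ shows.

So far $T\to\infty$ comes first. Our last result concerns finite times.

\begin{thm}\label{thm:time}
\begin{enumerate}[\rm(1)]
\item If there is no flat direction and $T_N/N\to\infty$, then FQE for regular observables holds with $\mu^N_{T_N,\psi,j}$ in place of $\mu^N_{\psi,j}$.
\item If $\Pi=\{0\}$, then for each initial state and $\epsilon>0$ there is $a$ such that $\|\mu^N_{T,\psi,j}-c_{\psi,j}(0)N^{-d}\|_1\le\epsilon$ for all large $N$ and all $T\ge N^a$.
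\item For any sequence $T_N\to\infty$, there are a walk on $\Z$ satisfying \eqref{e:nrg} and an initial state with $\limsup_N\|\mu^N_{T_N,\psi}-N^{-1}\|_1\ge\frac13$.
\end{enumerate}
\end{thm}

The scale in (1) is optimal, since in time $o(N)$ the walker travels a distance $o(N)$.

\subsection{Open questions}
Our proof does not control the exponent in Theorem~\ref{thm:time}(2). We do not know whether, in every dimension, $T/N\to\infty$ suffices for equidistribution in total variation when $\Pi=\{0\}$. It would also be useful to have a good bound on the constant in \eqref{e:main}.

\subsection{Organization of the paper}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:crit} deduces Theorems~\ref{thm:equiv} and \ref{thm:bounded}, and extends them to continuous time and periodic coins. Section~\ref{sec:sharp} proves Proposition~\ref{prp:sharp}, and Section~\ref{sec:time} proves Theorem~\ref{thm:time}. Constants $C,c>0$ may change from line to line, but never depend on $N$ or $T$.

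\section{Proof of the general theorem}\label{sec:proof}

After expressing both measures through one kernel, we prove Theorem~\ref{thm:main} in four steps. Step 1 is analytic and Step 2 is arithmetic. They are combined in Steps 3 and 4.

\subsection{Basic Fourier analysis}
Fix $\psi$ and $j$, and set
\[
u_\lambda(\theta)=[P_\lambda(\theta)\hpsi(\theta)]_j,\qquad F(\theta,\theta')=\sum_\lambda\overline{u_\lambda(\theta)}\,u_\lambda(\theta').
\]
The Fourier transform of $[U^t\psi]_j$ is $\sum_\lambda\lambda^tu_\lambda(\theta)$. So for $\alpha\in\T_N^d$, Parseval's identity gives
\begin{equation}\label{e:finiteT}
\widehat\mu_T(\alpha):=\sum_x\mu^N_{T,\psi,j}(x)e(-\alpha\cdot x)=\frac1{N^d}\sum_{\theta\in\T_N^d}\sum_{\lambda,\lambda'}k_T(\lambda,\lambda')\overline{u_\lambda(\theta)}u_{\lambda'}(\theta+\alpha),
\end{equation}
where $k_T(\lambda,\lambda')=\frac1T\sum_{t<T}(\overline\lambda\lambda')^t$. We have $k_T(\lambda,\lambda)=1$ and
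\begin{equation}\label{e:kT}
|k_T(\lambda,\lambda')|\le\min\Big(1,\frac2{T|\lambda-\lambda'|}\Big).
\end{equation}
Formula \eqref{e:finiteT} also holds for the walk on $\Z^d$, with an integral over $\theta$ in place of the average. For a bounded Borel function $G$ on $\T^{2d}$, define
\begin{align*}
\sM_NG(x)&=\frac1{N^{2d}}\sum_{\theta,\theta'\in\T_N^d}G(\theta,\theta')e(x\cdot(\theta'-\theta)),\\
\sR_NG(x)&=\frac1{N^d}\sum_{\alpha\in\T_N^d}e(x\cdot\alpha)\int_{\T^d}G(\theta,\theta+\alpha)\,\dd\theta .
\end{align*}
Letting $T\to\infty$, by dominated convergence and Fourier inversion on $\Z_N^d$ we get
\begin{equation}\label{e:MR}
\mu^N_{\psi,j}=\sM_NF,\qquad\rho^N_{\psi,j}=\sR_NF.
\end{equation}

Let $E_1(\theta),\dots,E_\nu(\theta)$ be the eigenvalues of $\hU(\theta)$. The resultant
\begin{equation}\label{e:res}
\Delta(\theta,\alpha)=\prod_{s,w}\big(E_s(\theta+\alpha)-E_w(\theta)\big)
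\end{equation}
is a trigonometric polynomial in $(\theta,\alpha)$, and $\alpha\in\Pi$ iff $\Delta(\cdot,\alpha)\equiv0$. If $\alpha\notin\Pi$, then $F(\theta,\theta+\alpha)=0$ for almost every $\theta$. This proves \eqref{e:rho}.

\subsection{Step 1. Bounded rational functions have more than half a derivative}
A subset of $\T^n$ is \emph{algebraic} if it is the common zero set of finitely many trigonometric polynomials, and \emph{constructible} if it is a finite Boolean combination of algebraic sets. Let $\cR_n$ be the set of bounded $f:\T^n\to\C$ with the following property: $\T^n$ has a finite partition into constructible sets, on each of which $f$ is a quotient of trigonometric polynomials with nonvanishing denominator. These classes are stable under sums, products and conjugation. They are also stable under composition with \emph{affine maps}, meaning maps $\tau\mapsto\tau_0+L\tau$ with $L$ an integer matrix.

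\begin{lem}\label{lem:proj}
For $r\ge1$, the entries of $\sum_\lambda P_\lambda(\theta_0)\otimes\dots\otimes P_\lambda(\theta_r)$ belong to $\cR_{(r+1)d}$. In particular $F\in\cR_{2d}$.
\end{lem}
\begin{proof}
Let $V_i$ be $\hU(\theta_i)$ acting on the $i$th tensor factor. Our sum is the orthogonal projection onto the kernel of $Y=\sum_i(V_i-V_0)^*(V_i-V_0)$. On the constructible set where $\dim\ker Y=k$, write $\det(t-Y)=t^kg(t)$. There $g(0)\neq0$, and the projection equals $g(Y)/g(0)$. The claim on $F$ follows because the $P_\lambda$ are Hermitian.
\end{proof}

Identify $\Z_N^n$ with $\Lambda_N=\Z^n\cap(-N/2,N/2]^n$, and let $\langle y\rangle=(1+|y|^2)^{1/2}$. Put
\[
\check f(y)=\int_{\T^n}f(\tau)e(\tau\cdot y)\,\dd\tau,\qquad\check f_N(y)=\frac1{N^n}\sum_{\tau\in\T_N^n}f(\tau)e(\tau\cdot y).
\]
For $v\in\Z^n$ and a function $\varphi$ on $\Z_N^n$, let $\cA_v\varphi(y)=\frac1N\sum_{t\in\Z_N}\varphi(y+tv)$.

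\begin{lem}\label{lem:sob}
Let $f\in\cR_n$ with $n\ge1$. For all $s>\frac12$ close enough to $\frac12$:
\begin{enumerate}[\rm(i)]
\item $\sum_{y\in\Z^n}\langle y\rangle^{2s}|\check f(y)|^2<\infty$;
\item $\sum_{\Lambda_N}|\check f_N-\check f|^2\le C/N$ and $\sum_{\Lambda_N}\langle y\rangle^{-2s}|\check f_N-\check f|^2\le C/N^2$;
\item $\big\|\cA_v|\check f_N|\big\|_{\ell^2(\Z_N^n)}\le C_vN^{-1/2}$ for each $v\in\Z^n\setminus\{0\}$.
\end{enumerate}
\end{lem}
\begin{proof}
On a circle parallel to a coordinate axis, a given trigonometric polynomial either vanishes identically or has a bounded number of zeros. Hence the circle splits into a bounded number of points and arcs on which the real and imaginary parts of $f$ are monotone. So the variation of $f$ on these circles is uniformly bounded.

(i) One piece of the partition has full measure. We may thus assume $f=Q_1/Q_2$, where $Q_1,Q_2$ are nonzero coprime polynomials in the variables $z_i=e(\tau_i)$. By continuity, $|Q_1|\le C|Q_2|$ on all of $\T^n$. By Gauss's lemma, $Q_1$ and $Q_2$ are coprime in $\C(z_2,\dots,z_n)[z_1]$. So the ideal $(Q_1,Q_2)$ contains a nonzero polynomial $Q_0(z_2,\dots,z_n)$, and therefore $|Q_0|\le C|Q_2|$ on $\T^n$.

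Fix $\tau_2,\dots,\tau_n$ with $Q_0\ne0$. Then $f$ is smooth in $\tau_1$, and
\[
|\partial_1f|=\frac{|\partial_1Q_1-f\partial_1Q_2|}{|Q_2|}\le\frac C{|Q_0|}.
\]
We now argue as in Zygmund's theorem on absolutely convergent Fourier series. The increment of $f$ of step $h>0$ in $\tau_1$ is at most $C\min(1,h/|Q_0|)$ pointwise, and at most $Ch$ in $L^1(\dd\tau_1)$. So for $0<\gamma\le1$,
\[
\int_\T|f(\tau_1+h,\tau_2,\dots,\tau_n)-f(\tau)|^2\,\dd\tau_1\le Ch^{1+\gamma}|Q_0|^{-\gamma}.
\]
The function $|Q_0|^{-\gamma}$ is integrable for small $\gamma$. To see this, factor $Q_0$ in one variable, use H\"older's inequality and $\sup_{\zeta\in\C}\int_\T|e(t)-\zeta|^{-1/2}\dd t<\infty$, and repeat with the leading coefficient. We integrate over the other variables, and then against $h^{-1-2s}\dd h$ on $(0,1)$, where $1<2s<1+\gamma$. Parseval's identity gives $\sum|y_1|^{2s}|\check f(y)|^2<\infty$. The other coordinates are treated in the same way.

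(ii) If $g:\T\to\C$ has bounded variation and $k$ is an integer with $|k|\le N/2$, then
\begin{equation}\label{e:1d}
\Big|\frac1N\sum_{t\in\T_N}g(t)e(kt)-\int_\T g(t)e(kt)\,\dd t\Big|\le\frac CN\big(\sup|g|+\operatorname{Var}g\big).
\end{equation}
For the indicator of an interval, this is clear if $k=0$. If $k\neq0$ it follows by summing the geometric series, since $\frac1{e(t)-1}-\frac1{2\pi\ii t}$ is bounded for $0<|t|\le\frac12$. A bounded monotone function on $[0,1)$ is an integral of such indicators, so \eqref{e:1d} holds in general.

Replacing integrals by sums one variable at a time, write $\check f_N-\check f=\sum_{i=1}^n\varepsilon_i$. Here $\varepsilon_i$ involves the difference \eqref{e:1d} in $\tau_i$, sums in the earlier variables and integrals in the later ones. For fixed $y_i=k$, the numbers $\varepsilon_i(y)$ are therefore Fourier coefficients of a function on $\T_N^{i-1}\times\T^{n-i}$ bounded by $C/N$. By Bessel's inequality,
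\[
\sum_{y\in\Lambda_N,\ y_i=k}|\varepsilon_i(y)|^2\le C/N^2.
\]
Summing over $k$ with the weight $1$, or with the weight $\langle k\rangle^{-2s}$, gives (ii).

(iii) The operator $\cA_v$ is a contraction which preserves positivity. By (ii), it suffices to treat the restriction $\varphi$ of $|\check f|$ to $\Lambda_N$. If $v_i\ne0$, the map $t\mapsto y_i+tv_i$ on $\Z_N$ is at most $|v_i|$-to-one. Hence $\sum_t\langle y+tv\rangle^{-2s}\le C_v$, with all points reduced to $\Lambda_N$. By Cauchy--Schwarz,
\[
\cA_v\varphi(y)^2\le\frac{C_v}{N^2}\sum_{t\in\Z_N}\langle y+tv\rangle^{2s}\varphi(y+tv)^2 .
\]
Now sum over $y$ and use (i).
\end{proof}

\subsection{Step 2. Coincidences of eigenvalues fall into finitely many blocks}
A \emph{subtorus} is a closed connected subgroup of $\T^n$. It is isomorphic to some $\T^k$, and is a direct factor of any torus containing it. A \emph{torsion coset} is a translate of a subtorus by a rational point. We use the following form of the result of \cite{Lau}, see also \cite{SA}.

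\begin{lau*}
The rational points of an algebraic set $Z\subset\T^n$ lie on finitely many torsion cosets contained in $Z$.
\end{lau*}

Let $H\subset\T^d\times\T^d$ be a torsion coset of a subtorus $H^0$. Let $K$ and $K'$ be the largest subtori of $\T^d$ such that $K\times\{0\}\subset H^0$ and $\{0\}\times K'\subset H^0$. A \emph{block} over $H$ is a set
\[
X=\big\{(h,\lambda):h\in H,\ \lambda\in\sigma(\ell_1(h))\cap\dots\cap\sigma(\ell_r(h))\big\},
\]
where $r\ge1$ and the $\ell_i:\T^{2d}\to\T^d$ are affine maps invariant under translation by $K\times K'$. We set
\[
F_X(\theta,\theta')=\sum_\lambda\mathbf 1_X(\theta,\theta',\lambda)\,\overline{u_\lambda(\theta)}u_\lambda(\theta').
\]

\begin{lem}\label{lem:blocks}
There are finitely many blocks $X$ and integers $\epsilon_X$ such that $F=\sum_X\epsilon_XF_X$ at all rational points of $\T^{2d}$.
\end{lem}
\begin{proof}
Call $(h,\lambda)$ a \emph{coincidence} if $h=(\theta,\theta')$ is rational and $\lambda\in\sigma(\theta)\cap\sigma(\theta')$. We show by induction on $\dim H$ that the coincidences with $h$ in a torsion coset $H$ are covered by finitely many blocks. Let
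\[
\chi(h)=\dim\ker\big(\hU(\theta)\otimes I-I\otimes\hU(\theta')\big)=\sum_{\lambda\in\sigma(\theta')}\tr P_\lambda(\theta)\,\tr P_\lambda(\theta').
\]
The set $Z=\{h\in H:\chi(h)>\min_H\chi\}$ is a proper algebraic subset of $H$, and is empty if $\dim H=0$. By Laurent's theorem, its rational points lie on finitely many torsion cosets of smaller dimension. The induction hypothesis applies to these.

Now let $(h,\lambda)$ be a coincidence with $h\in H\setminus Z$. Replace $\theta$ by $\theta+k$ for a small $k\in K$. The point stays in $H$, so $\chi$ cannot decrease. No term of the sum defining $\chi$ can increase, by upper semicontinuity of the dimension of a kernel. So all terms are unchanged, and $p(\theta+k,\lambda)=0$ for small $k\in K$. By analyticity, this holds for all $k\in K$. Choose a continuous homomorphism $\pi:\T^d\to K$ equal to the identity on $K$, and set $\ell_1(\theta,\theta')=\theta-\pi(\theta)$. This map is invariant under $K\times K'$, and $\lambda\in\sigma(\ell_1(h))$. Thus one more block completes the induction.

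Taking $H=\T^{2d}$, we cover all coincidences by finitely many blocks. By the Smith normal form, the intersection of two torsion cosets is a finite disjoint union of torsion cosets. The groups $K,K'$ of each of these lie in those of the two original cosets. Hence the intersection of two blocks is a finite disjoint union of blocks. By inclusion--exclusion, the indicator of our cover has the form $\sum_X\epsilon_X\mathbf 1_X$. Multiply by $\overline{u_\lambda(\theta)}u_\lambda(\theta')$ and sum over $\lambda$.
\end{proof}

\subsection{Step 3. The variables separate on each block}
Fix a block $X$ over $H$. Choose subtori $B$ and $H^1$ with $H^0=(K\times K')\oplus B$ and $\T^{2d}=H^0\oplus H^1$. Let $h_0=(\theta_0,\theta_0')$ be the point of $H\cap H^1$, and let $\kappa,\kappa',b$ be the dimensions of $K,K',B$. We obtain a bijection
\begin{equation}\label{e:param}
\T^\kappa\times\T^{\kappa'}\times\T^b\to H,\qquad(k,k',\eta)\mapsto\big(\theta_0+A(k,\eta),\ \theta_0'+A'(k',\eta)\big).
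\end{equation}
Here $A$ and $A'$ are integer matrices with $n=\kappa+b$ and $n'=\kappa'+b$ columns. We record three facts.

\begin{enumerate}[(a)]
\item If $Nh_0\ne0$, then $H\cap\T_N^{2d}$ is empty. Otherwise it is the image of $\T_N^{\kappa+\kappa'+b}$.
\item $A$ has rank $n$, so $n\le d$. Indeed, if $A(k,\eta)=0$ for a real vector $(k,\eta)$, then the tangent vector with coordinates $(k,0,\eta)$ is tangent to $\{0\}\times K'$, hence is zero. Likewise $A'$ has rank $n'\le d$.
\item If $H^0$ contains the diagonal $\{(\theta,\theta)\}$, then $K=K'$ and $H^0=\{\theta'-\theta\in K\}$. We then take for $B$ the diagonal copy of a complement of $K$ in $\T^d$, so that $A=A'\in GL_d(\Z)$.
\end{enumerate}

\begin{lem}\label{lem:sep}
We have $F_X\in\cR_{2d}$. In the coordinates \eqref{e:param}, $F_X$ is a finite sum of products $\overline{f(k,\eta)}\,g(k',\eta)$ with $f\in\cR_n$ and $g\in\cR_{n'}$.
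\end{lem}
\begin{proof}
The matrices $\Xi_\lambda=P_\lambda(\ell_1(h))\otimes\dots\otimes P_\lambda(\ell_r(h))$ are mutually orthogonal projections. For $h\in H$, we have $\Xi_\lambda\neq0$ iff $(h,\lambda)\in X$. Let $W=\sum_\lambda(\tr\Xi_\lambda)\Xi_\lambda$, which is a partial trace of $\sum_\lambda\Xi_\lambda\otimes\Xi_\lambda$. Take a polynomial $Q$ with $Q(i)=1/i$ for $i=1,\dots,\nu^r$, and set
\[
\Phi=Q(W)\sum_\lambda u_\lambda(\theta)\Xi_\lambda=\sum_{\lambda:\,\Xi_\lambda\neq0}u_\lambda(\theta)\frac{\Xi_\lambda}{\tr\Xi_\lambda},\qquad\Phi'=\sum_\lambda u_\lambda(\theta')\Xi_\lambda .
\]
By Lemma~\ref{lem:proj}, these matrices have entries in $\cR_{2d}$. By orthogonality, $F_X=\mathbf 1_H\tr(\Phi^*\Phi')$. On $H$, the $\Xi_\lambda$ depend only on $\eta$. So $\Phi$ is independent of $k'$, and $\Phi'$ is independent of $k$.
\end{proof}

For rational $\alpha$, the function $\theta\mapsto(F-\sum_X\epsilon_XF_X)(\theta,\theta+\alpha)$ belongs to $\cR_d$ and vanishes at rational points. Its integral is zero by Lemma~\ref{lem:sob}(ii). Thus $F$ can be replaced by $\sum_X\epsilon_XF_X$ in both formulas \eqref{e:MR}. It remains to prove
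\begin{equation}\label{e:goal}
\|\sM_NG-\sR_NG\|_1\le C/N
\end{equation}
when $G=\overline{f(k,\eta)}g(k',\eta)$ on $H$ and $G=0$ elsewhere.

\subsection{Step 4. Only blocks parallel to the diagonal contribute}
Let $\alpha_0=\theta_0'-\theta_0$. For $x\in\Z^d$ and $\xi\in\Z^b$, set
\[
L(x,\xi)=A^{\mathsf T}x+(0,\xi)\in\Z^n,\qquad L'(x,\xi)=A'^{\mathsf T}x+(0,\xi)\in\Z^{n'}.
\]
If $Nh_0\neq0$, then $\sM_NG=0$ by (a). Otherwise, (a) and Parseval's identity in $\eta$ give
\begin{equation}\label{e:MG}
\sM_NG(x)=e(x\cdot\alpha_0)\,N^{n+n'-b-2d}\sum_{\xi\in\Z_N^b}\overline{\check f_N(L(x,\xi))}\;\check g_N(L'(x,\xi)).
\end{equation}

\smallskip\noindent\textbf{Case 1: $H^0$ does not contain the diagonal.}
For each $\alpha$, the set $\{\theta:(\theta,\theta+\alpha)\in H\}$ is empty or a coset of a proper closed subgroup. So $\sR_NG=0$, and we may assume $Nh_0=0$.

By (b), $L$ has rank $n$, so its fibres modulo $N$ have at most $CN^{d+b-n}$ points. The same applies to $L'$. For nonnegative $\varphi$ on $\Z_N^n$ and $\varphi'$ on $\Z_N^{n'}$, Cauchy--Schwarz gives
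\begin{equation}\label{e:CS}
N^{n+n'-b-2d}\sum_{w\in\Z_N^{d+b}}\varphi(Lw)\varphi'(L'w)\le C\big(N^{\frac{n-d}2}\|\varphi\|_2\big)\big(N^{\frac{n'-d}2}\|\varphi'\|_2\big).
\end{equation}
By \eqref{e:MG}, the left side bounds $\|\sM_NG\|_1$ when $\varphi=|\check f_N|$ and $\varphi'=|\check g_N|$. We show that each factor on the right can be made $O(N^{-1/2})$.

If $n<d$, this is clear for the first factor, since $\|\check f_N\|_2\le\sup|f|$. If $n=d$, we claim that $\ker L'\not\subset\ker L$ over $\R$. Otherwise $\Ran L^{\mathsf T}\subset\Ran L'^{\mathsf T}$. As $L^{\mathsf T}(k,\eta)=(A(k,\eta),\eta)$, each real $(k,\eta)$ would admit a $k'$ with $A(k,\eta)=A'(k',\eta)$. Since $A$ maps onto $\R^d$, the diagonal would lie in $H^0$, a contradiction.

So there is an integer vector $w_0$ with $L'w_0=0$ and $v:=Lw_0\ne0$. Substitute $w+tw_0$ for $w$ and average over $t\in\Z_N$. Whatever $\varphi'$ is, this replaces $\varphi$ by $\cA_v\varphi$ without changing the left side of \eqref{e:CS}. The first factor is now $O(N^{-1/2})$ by Lemma~\ref{lem:sob}(iii). We then treat $\varphi'$ in the same way, and \eqref{e:goal} follows.

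\smallskip\noindent\textbf{Case 2: $H^0$ contains the diagonal.}
Now $H=\{\theta'-\theta\in\alpha_0+K\}$. If $Nh_0\ne0$, then $(\alpha_0+K)\cap\T_N^d$ is empty by (a), and both terms in \eqref{e:goal} vanish. Otherwise this set consists of the points $\alpha=\alpha_0+A_1\zeta$ with $\zeta\in\T_N^\kappa$, where $A_1$ is formed by the first $\kappa$ columns of $A$. For such $\alpha$, by (c),
\[
\int G(\theta,\theta+\alpha)\,\dd\theta=\int\overline{f(k,\eta)}g(k+\zeta,\eta)\,\dd k\,\dd\eta=\sum_{(y,\xi)\in\Z^\kappa\times\Z^b}\big(\overline{\check f}\check g\big)(y,\xi)\,e(-\zeta\cdot y).
\]
Summing over $\zeta$, and shifting $\xi$ in \eqref{e:MG}, we find
\begin{align*}
\sR_NG(x)&=\frac{e(x\cdot\alpha_0)}{N^b}\sum_{(y,\xi)\in\Z^d,\ y\equiv A_1^{\mathsf T}x}\big(\overline{\check f}\check g\big)(y,\xi),\\
\sM_NG(x)&=\frac{e(x\cdot\alpha_0)}{N^b}\sum_{(y,\xi)\in\Lambda_N,\ y\equiv A_1^{\mathsf T}x}\big(\overline{\check f_N}\check g_N\big)(y,\xi),
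\end{align*}
with congruences modulo $N$. Each residue $A_1^{\mathsf T}x$ comes from exactly $N^b$ values of $x$. Hence
\[
\|\sM_NG-\sR_NG\|_1\le\sum_{\Lambda_N}\Big(|\check f_N-\check f||\check g|+|\check f||\check g_N-\check g|+|\check f_N-\check f||\check g_N-\check g|\Big)+\sum_{\Z^d\setminus\Lambda_N}|\check f||\check g|.
\]
The first two terms are $O(1/N)$ by Cauchy--Schwarz with weights $\langle\cdot\rangle^{\pm s}$ and Lemma~\ref{lem:sob}(i)--(ii). The third is $O(1/N)$ by (ii). The last is $O(N^{-2s})$ by (i). This proves \eqref{e:goal}, and with it Theorem~\ref{thm:main}.\qed

\section{Spectral criteria in every dimension}\label{sec:crit}

\subsection{Periods and flat directions}
We regard $p$ as an element of the factorial ring $\C[z_1^{\pm1},\dots,z_d^{\pm1}][\lambda]$, where $z_i=e(\theta_i)$. Let $q_1,\dots,q_r$ be its distinct irreducible factors, normalized to be monic in $\lambda$. The resultant $\Delta(\cdot,\alpha)$ vanishes identically iff $p$ and its translate have a common factor. Thus, as in \cite[Thm.~1.1]{Liu},
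\begin{equation}\label{e:Pi}
\Pi=\{\alpha:q_i(\cdot+\alpha,\cdot)=q_l\text{ for some }i,l\}.
\end{equation}

\begin{lem}\label{lem:nrg}
The maximum in \eqref{e:nrg} equals $1$ if $\Pi\cap\T_N^d\ne\{0\}$, and is at most $C/N$ otherwise.
\end{lem}
\begin{proof}
The first claim follows from the definition of $\Pi$. If $\alpha\notin\Pi$, then $\Delta(\cdot,\alpha)$ is a nonzero trigonometric polynomial whose degree is bounded independently of $\alpha$. By the Schwartz--Zippel lemma, it has at most $CN^{d-1}$ zeros in $\T_N^d$, with $C$ depending only on this bound.
\end{proof}

\begin{lem}\label{lem:flat}
The following are equivalent: {\rm(a)} there is no flat direction; {\rm(b)} $m\cdot\nabla_\theta q_i\not\equiv0$ for all $i$ and all $m\in\Z^d\setminus\{0\}$; {\rm(c)} $\Pi$ is finite.
\end{lem}
\begin{proof}
If $m\cdot\nabla q_i\equiv0$, then each root of $q_i(\theta,\cdot)$ belongs to all $\sigma(\theta+tm)$. So (a) implies (b). Condition (b) says that the exponents of $z$ occurring in each $q_i$ span $\Q^d$. The group of translations fixing $q_i$ is then finite, and \eqref{e:Pi} gives (c). Finally, if $m$ is flat, then $tm\in\Pi$ for all $t$. So (c) implies (a).
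\end{proof}

\begin{lem}\label{lem:trap}
If there is a flat direction, then there are $m\in\Z^d\setminus\{0\}$, $R>0$ and an initial state $\psi$ such that $U^t\psi$ is supported in $\{|m\cdot x|\le R\}$ for all $t\ge0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:flat}, we may assume that all exponents of $q_1$ are orthogonal to some $m\neq0$. The product $\tilde q=q_2\cdots q_r$ is coprime to $q_1$. So for some $\theta$, some eigenvalue is not a root of $\tilde q(\theta,\cdot)$, and $\tilde q(\theta,\hU(\theta))\not\equiv0$. Let $\hpsi$ be a normalized nonzero column of this matrix. It is a trigonometric polynomial, so $\psi$ has finite support.

Since $\hU(\theta)$ is diagonalizable, $q_1(\theta,\hU(\theta))\hpsi(\theta)=0$. Dividing $\lambda^t$ by $q_1$, we see that $U^t\psi$ is a combination of the vectors $S_kU^i\psi$ with $k\cdot m=0$ and $0\le i<\deg_\lambda q_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equiv}}
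Assume (1). Then $\Pi$ is finite and $\Pi\cap\T_N^d=\Pi\cap\T^d_{\gcd(M,N)}$. With \eqref{e:rho}, this gives the claim on the density. With Lemma~\ref{lem:nrg}, it gives (4) along the integers coprime to $M$.

By Theorem~\ref{thm:main}, statement (2) follows if $N^{-d}\sum_xa^{(N)}(x)e(\alpha\cdot x)\to0$ for regular $a$ and each fixed rational $\alpha\ne0$, along the $N$ with $N\alpha=0$. This is clear for summable $a$. If $a^{(N)}(x)=f(x/N)$ with $f$ a trigonometric polynomial, the sum vanishes for large $N$. Continuous $f$ follow by uniform approximation.

Clearly (2) implies (3). If (4) holds, then $\Pi\cap\T^d_{N_n}=\{0\}$ for large $n$, and Theorem~\ref{thm:main} gives (5).

If (1) fails, take $m,R,\psi$ from Lemma~\ref{lem:trap}. The regular observable $\cos(2\pi m\cdot x/N)$ has uniform average $0$ for large $N$. Since $U_N^t\psi$ is the periodization of $U^t\psi$, its average under $\mu_\psi^N$ is at least $\cos(2\pi R/N)$ for large $N$, and this tends to $1$. So (3) and (5) both fail.\qed

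\subsection{Proof of Theorem~\ref{thm:bounded}}
Part (1) follows from Lemma~\ref{lem:nrg}, since the zero set of $\Delta(\cdot,\alpha)$ is either null or all of $\T^d$. Part (2) then follows from Theorem~\ref{thm:main}.

For (3), let $I_*=I$ in the case of PQE and $I_*=I_j$ in the case of FQE. The relevant coefficient, $\sum_jc_{\psi,j}(\alpha)$ or $c_{\psi,j}(\alpha)$, equals
\[
\int_{\T^d}\big\langle\hpsi(\theta),\Gamma_\alpha(\theta)\hpsi(\theta+\alpha)\big\rangle\,\dd\theta,\qquad\Gamma_\alpha(\theta)=\sum_\lambda P_\lambda(\theta)I_*P_\lambda(\theta+\alpha).
\]
Sufficiency and the rate follow from Theorem~\ref{thm:main}. Conversely, fix a rational $\alpha\neq0$ and test against $e(-\alpha\cdot x)$ along the $N$ with $N\alpha=0$. By Theorem~\ref{thm:main}, the coefficient vanishes for every initial state. By polarization, all Fourier coefficients of $\Gamma_\alpha$ vanish, so $\Gamma_\alpha=0$ almost everywhere. Multiplying on the left by $P_\lambda(\theta)$ isolates each term.

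For (4), Gauss's lemma shows that $p$ is irreducible over $\C(z)$. So $\delta_j$ is a cyclic vector of $\hU$ over this field, that is, $\det(\delta_j,\hU\delta_j,\dots,\hU^{\nu-1}\delta_j)\not\equiv0$. For almost every $\theta$ we thus have $P_\lambda(\theta)\delta_j\ne0$ for all $\lambda\in\sigma(\theta)$. If $\alpha\neq0$ is a rational period, then for almost every $\theta$ and any common eigenvalue $\lambda$,
\[
P_\lambda(\theta)I_jP_\lambda(\theta+\alpha)=\big(P_\lambda(\theta)\delta_j\big)\big(P_\lambda(\theta+\alpha)\delta_j\big)^*\ne0.
\]
So FQE for bounded observables fails by (3). The converse is (2).\qed

\subsection{Applications to continuous time and periodic coins}

\begin{cor}
Theorems~\ref{thm:main}, \ref{thm:equiv} and \ref{thm:bounded} hold for $\exp(-\ii t\mathcal H)$, averaged over $t\in[0,T]$, where $\mathcal H$ is any self-adjoint translation-invariant operator of finite range on $\ell^2(\Z^d,\C^\nu)$. Here $p$, $\sigma$ and $P_\lambda$ refer to the Floquet matrix of $\mathcal H$.
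\end{cor}
\begin{proof}
Time averaging again gives \eqref{e:MR}. After that point we only used that the Floquet matrix is normal, with trigonometric polynomial entries. Lemma~\ref{lem:trap} confines all powers $\mathcal H^i\psi$ to a slab, hence also $\exp(-\ii t\mathcal H)\psi$.
\end{proof}

This covers periodic Schr\"odinger operators on crystals. Also, a finite-range unitary commuting with the translations of $(L\Z)^d$ is a homogeneous walk with $\nu L^d$ spins. So our results apply to periodic coins, on tori of side $LN$.

\section{Optimality for a split-step walk}\label{sec:sharp}

We prove Proposition~\ref{prp:sharp} with the walk $U=V^{\otimes d}$ of \cite[Thm.~5.6]{KS}, where
\[
V=\frac12\begin{pmatrix}I+S_1&I-S_1\\S_{-1}-I&I+S_{-1}\end{pmatrix}.
\]
Write $s=\sin\pi\theta$ and $c=\cos\pi\theta$. Then $\widehat V(\theta)=c^2I+Y(\theta)$, where
\[
Y(\theta)=s^2J+scJ',\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad J'=\ii\begin{pmatrix}-1&1\\1&1\end{pmatrix}.
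\]
The matrices $J,J'$ are anti-Hermitian and anticommute, with $J^2=-I$ and $J'^2=-2I$. The eigenvalues are $\exp(\pm\ii\omega(\theta))$, where $\omega=\arccos(c^2)$. For $\theta\neq0$ the eigenprojections are $P_\pm=\frac12(I\mp\ii Y/\sin\omega)$.

Let $\alpha$ be a period of $U$. For some choice of signs, $\sum_i\pm\omega(\theta_i+\alpha_i)=\sum_i\pm\omega(\theta_i)$ modulo $2\pi$ on an open set. Differentiating, we get $\omega'(\theta_i+\alpha_i)^2=\omega'(\theta_i)^2$ on an interval. As $\omega'^2=4\pi^2c^2/(1+c^2)$, this forces $\alpha_i=0$. Thus $\Pi=\{0\}$ and $\rho^N_\psi$ is uniform.

Let $\psi$ be the $d$th tensor power of a state at the origin with spin $f\in\C^2$, $\|f\|=1$. The first marginal of $\mu_\psi^N$ is the corresponding measure for $V$, so we may assume $d=1$. Choose $\theta_0\in\T_N\cap[\frac14,\frac12)$ and let $\alpha=-2\theta_0\ne0$. The spectra at $\theta$ and $\theta+\alpha$ meet only if $\theta+\alpha=-\theta$, that is, if $\theta\in\{\theta_0,\theta_0+\frac12\}$. At these points,
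\[
\operatorname{Re}\Big\langle f,\sum_\pm P_\pm(\theta)P_\pm(-\theta)f\Big\rangle=\frac12\Big(1+\frac{s^4-2s^2c^2}{s^4+2s^2c^2}\Big)=\frac{s^2}{1+c^2}.
\]
This is nonnegative, and at least $\frac13$ at $\theta_0$. By \eqref{e:MR}, $|\sum_x\mu^N_\psi(x)e(-\alpha x)|\ge\frac1{3N}$. The same Fourier coefficient of the uniform measure is zero, which proves the proposition.\qed

\section{Conclusion: finite times}\label{sec:time}

We end with the proof of Theorem~\ref{thm:time}.

\subsection{Regular observables}
Let $q=q_1\cdots q_r$ and $m\in\Z^d\setminus\{0\}$. By Lemma~\ref{lem:flat}, $m\cdot\nabla q_i$ is nonzero, and it has smaller degree in $\lambda$ than $q_i$. So $q$ is coprime to $m\cdot\nabla q$, as well as to $\partial_\lambda q$. Taking resultants, we find a closed null set $Y_m$ outside of which the distinct eigenvalues are locally analytic, do not cross, and satisfy $m\cdot\nabla\lambda\neq0$.

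Given $\eta>0$, let $D$ be a finite union of closed boxes, disjoint from $Y_m$, of measure greater than $1-\eta$. For large $N$ and $\theta\in D$, the distance between $\sigma(\theta)$ and $\sigma(\theta+m/N)$ is at least $c_D/N$. So \eqref{e:finiteT} and \eqref{e:kT} give
\[
|\widehat\mu_T(m/N)|\le C\eta+C_DN/T.
\]
Distinct eigenvalues are uniformly separated on $D$, so in the same way $|\widehat\mu_T(0)-c_{\psi,j}(0)|\le C\eta+C_D/T+C/N$. Hence the image of $\mu^N_{T_N,\psi,j}$ under $x\mapsto x/N$ converges weakly to $c_{\psi,j}(0)$ times Lebesgue measure. This treats the observables $f(x/N)$. It also shows that the mass of each fixed site tends to $0$, which treats summable observables. Part (1) follows.

\subsection{Polynomial time in the absence of periods}
We use two results.
\begin{itemize}
\item \emph{The Ax--Lindemann theorem} \cite{Ax,PS}. If $\gamma\subset\C^d$ is an irreducible algebraic curve, then the Zariski closure of its image under the coordinatewise exponential is a coset of an algebraic subtorus of $(\C^*)^d$.
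\item \emph{Habegger's theorem} \cite[Thm.~4]{Hab}. Let $Z\subset\R^2\times\R^d$ be compact and definable in $\R_{\rm an}$. Suppose that no fibre $Z_y\subset\R^d$ contains a connected semialgebraic set of positive dimension. Then there are $a_0,C$ such that for all $y$ and $N$, at most $CN^{1/2}$ rational points of height at most $N$ lie at distance less than $N^{-a_0}$ from $Z_y$.
\end{itemize}

Assume $\Pi=\{0\}$. For $m\in\Z^d\setminus\{0\}$, consider the set of $\theta$ with $\bigcap_t\sigma(\theta+tm)\ne\emptyset$. It is closed. It is null because $\Delta(\cdot,tm)$ vanishes on it for every $t$. The identity $p(\theta+tm,\lambda)\equiv0$ in $t$ depends on $m$ only through the partition of the exponents $k$ of $p$ according to the value of $k\cdot m$. So there are finitely many such sets, and their union $Y$ is closed and null.

Given $\eta>0$, choose finite unions of closed boxes $D$ and $D_1$ with
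\[
D\subset\operatorname{int}D_1,\qquad D_1\subset(0,1)^d\setminus(Y\cup Y_{(1,0,\dots,0)}),\qquad|D|>1-\eta.
\]
Let $Z=\{(\lambda,\theta):\theta\in D_1,\ p(\theta,\lambda)=0\}$. If some $Z_\lambda$ contained a semialgebraic arc, then $p(\cdot,\lambda)$ would vanish on an irreducible complex algebraic curve meeting $D_1$. By Ax--Lindemann, $D_1$ would meet $Y$. So Habegger's theorem applies to $Z$.

Let $\delta=N^{-a_1}$, with $a_1>a_0$ to be chosen. For $\alpha\in\T_N^d$, let $n(\alpha)$ count the $\theta\in\T_N^d$ such that $\theta,\theta+\alpha\in D$ and $\operatorname{dist}(\sigma(\theta),\sigma(\theta+\alpha))<\delta$. On $D_1$, the derivative in $\theta_1$ of the argument of each eigenvalue is bounded away from zero. So for large $N$ and $|\lambda|=1$, a point of $D$ having an eigenvalue within $\delta$ of $\lambda$ lies within $C\delta$ of $Z_\lambda$. Therefore
\begin{equation}\label{e:sum}
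\sum_\alpha n(\alpha)\le C_\eta N^{d+1/2}.
\end{equation}

Next we show that if $a_1$ is large enough, then for large $N$,
\begin{equation}\label{e:max}
\max_{\alpha\neq0}n(\alpha)\le CN^{d-1}.
\end{equation}
The trigonometric polynomial $\alpha\mapsto\|\Delta(\cdot,\alpha)\|_{L^2}^2$ vanishes only at $0$. By the \L ojasiewicz inequality, $\Delta(\cdot,\alpha)$ has a coefficient of modulus at least $N^{-C}$ for each $0\ne\alpha\in\T_N^d$. Now consider a trigonometric polynomial in one variable, of degree at most $k$, with a coefficient of modulus at least $\beta$. By Lagrange interpolation, its modulus is at least $c\beta N^{-2k}$ at all but $2k$ points of $\T_N$. Applying this to each variable in turn, we get $|\Delta(\theta,\alpha)|\ge N^{-C'}$ for all but $CN^{d-1}$ points $\theta\in\T_N^d$. The points counted by $n(\alpha)$ satisfy $|\Delta(\theta,\alpha)|\le C\delta$, so \eqref{e:max} holds if $a_1>C'$.

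Let $\psi'$ be the vector on $\Z_N^d$ with Fourier transform $\mathbf 1_D\hpsi$. For large $N$ and all $T$,
\[
\|\mu^N_{T,\psi,j}-\mu^N_{T,\psi',j}\|_1\le2\|\psi-\psi'\|\le C\sqrt\eta,
\]
with $C$ independent of $\eta$. For $\psi'$, formula \eqref{e:finiteT} gives $|\widehat\mu_T(\alpha)|\le Cn(\alpha)N^{-d}+C/(T\delta)$. By Cauchy--Schwarz, Parseval, \eqref{e:sum} and \eqref{e:max},
\[
\big\|\mu^N_{T,\psi',j}-\widehat\mu_T(0)N^{-d}\big\|_1^2\le\sum_{\alpha\ne0}|\widehat\mu_T(\alpha)|^2\le C_\eta N^{-1/2}+\frac{CN^d}{(T\delta)^2}.
\]
This tends to $0$ uniformly for $T\ge N^{a_1+d}$. By part (1), the total mass $\widehat\mu_T(0)$ is within $C\sqrt\eta+o(1)$ of $c_{\psi,j}(0)$. Taking $\eta$ small proves part (2).

\subsection{Irrational periods can delay equidistribution arbitrarily}
Let
\[
U=W\begin{pmatrix}S_1&0\\0&e(\gamma)S_1\end{pmatrix}W^{-1},\qquad W=\frac1{\sqrt2}\begin{pmatrix}S_{-1}&S_{-1}\\S_1&-S_1\end{pmatrix},\qquad\psi=\frac1{\sqrt2}\,W\begin{pmatrix}\delta_0\\\delta_0\end{pmatrix}.
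\]
Then $\Pi=\{0,\pm\gamma\}$, so \eqref{e:nrg} holds for irrational $\gamma$. At time $t$ the walker is at $t-1$ with probability $\cos^2(\pi\gamma t)$, and at $t+1$ otherwise. Hence for $\alpha\in\T_N$,
\[
\sum_x\mu^N_{T,\psi}(x)e(-\alpha x)=\frac1T\sum_{t<T}e(-\alpha t)\big(\cos2\pi\alpha+\ii\sin(2\pi\alpha)\cos(2\pi\gamma t)\big).
\]
By Baire's theorem, there is an irrational $\gamma\in(\frac15,\frac3{10})$ such that, for infinitely many $N$, some $\alpha_N\in\T_N$ satisfies $|\gamma-\alpha_N|<1/(NT_N)$. Along these $N$, with $\alpha=\alpha_N$ and $T=T_N$, the right side tends to $\frac\ii2\sin2\pi\gamma$. Its modulus exceeds $\frac13$, which proves part (3).\qed

\end{document}
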